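\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{cl}{Claim}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbf B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title[A numerical criterion for weak positivity]{A numerical criterion for weak positivity of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
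In this paper, we characterize weak positivity, pseudo-effectivity, and bigness of vector bundles on smooth projective varieties, in any characteristic, by intersection numbers on surfaces. In particular, the diminished base locus of a vector bundle is the union of those of its restrictions to surfaces. Curves are known to be insufficient for this purpose. We also prove that an extension inherits these positivity conditions as soon as it splits on the (possibly non-reduced) curves in the base loci of its two ends.
\end{abstract}

\maketitle

\section{Introduction}

The Barton--Kleiman criterion says that a vector bundle on a projective variety is nef if and only if every quotient line bundle of its pullback to a curve has non-negative degree (cf.~\cite[Proposition~6.1.18]{Laz04}). Viehweg's weak positivity \cite{Vie95} and the related notions of pseudo-effectivity and bigness are instead defined by global sections of symmetric powers (see Definition~\ref{defn:positivity}).

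Demailly, Peternell, and Schneider \cite[Problem~6.6]{DPS01} asked whether pseudo-effectivity can nevertheless be tested on curves, that is, whether an almost nef vector bundle is pseudo-effective. This is true for line bundles by Boucksom, Demailly, P\u aun, and Peternell \cite{BDPP13}. Ejiri, Fujino, and Iwai \cite{EFI23} showed that it is false in rank two. Their construction also shows that weak positivity, pseudo-effectivity, and bigness can all be lost in an extension. This leaves the following problem.

\begin{prob}\label{prob:main}
\leavevmode
\begin{enumerate}[$(1)$]
\item Is there a numerical criterion for these positivity conditions?
\item What is the obstruction to their preservation by an extension?
\end{enumerate}
\end{prob}

We prove one theorem for each part. Throughout, we work over an algebraically closed field $k$ of any characteristic, and subsets of varieties are sets of closed points. We write $\B_-(\cE)$ and $\B_+(\cE)$ for the diminished and the augmented base locus of a vector bundle $\cE$ (see Definition~\ref{defn:loci}).

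The criterion uses Mumford's intersection theory \cite{Mum61}. Let $S$ be a smooth projective surface. Let $T=\bigcup_i T_i\subset S$ be a possibly empty \emph{negative definite curve}, which means that the matrix $(T_i\cdot T_j)$ of its irreducible components is negative definite. For an irreducible curve $\Gamma\not\subset T$, there is a unique $\QQ$-divisor
$$
\Gamma_T=\Gamma+\sum_i a_iT_i
\qquad\text{such that}\qquad
\Gamma_T\cdot T_i=0\ \text{ for all } i.
$$

\begin{thm}\label{thm:criterion}
Let $X$ be a smooth projective variety. Let $\cE$ be a vector bundle on $X$, and let $W$ be any subset of $X$. Then the following are equivalent.
\begin{enumerate}[$(1)$]
\item $\B_-(\cE)\subset W$.
\item $g(\B_-(g^*\cE))\subset W$ for every morphism $g:S\to X$ from a smooth projective surface.
\item For every morphism $g:S\to X$ from a smooth projective surface and every quotient line bundle $g^*\cE\twoheadrightarrow\cO_S(Q)$, we have
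$$
Q\cdot\Gamma_T\ge 0
$$
whenever $T$ is a negative definite curve with $g(T)\subset W$ and $\Gamma$ is an irreducible curve with $g(\Gamma)\not\subset W$.
\end{enumerate}
In particular, if $\dim X\ge2$, then
$$
\B_-(\cE)=\bigcup_{V}\B_-(\cE|_V),
$$
where $V$ runs over the two-dimensional closed subvarieties of $X$.
\end{thm}

We call a quadruple $(g,Q,\Gamma,T)$ as in (3) a \emph{$W$-test} for $\cE$.

\begin{cor}\label{cor:criterion}
Let $X$ and $\cE$ be as above, and let $H$ be an ample divisor on $X$.
\begin{enumerate}[$(1)$]
\item $\cE$ is weakly positive over an open subset $U$ if and only if $Q\cdot\Gamma_T\ge0$ for all $(X\setminus U)$-tests.
\item Suppose that $k$ is uncountable. Then $\cE$ is pseudo-effective if and only if there is a countable union $W$ of proper closed subsets such that $Q\cdot\Gamma_T\ge0$ for all $W$-tests.
\item $\cE$ is big if and only if there are an $\varepsilon\in\QQ_{>0}$ and a proper closed subset $W$ such that $(Q-\varepsilon g^*H)\cdot\Gamma_T\ge0$ for all $W$-tests.
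\end{enumerate}
\end{cor}

If only the tests with $T=\emptyset$ are allowed, then the condition in (2) becomes almost nefness. Thus the criterion proposed in \cite{DPS01} becomes correct once each curve is allowed to lie on a surface and its degree is computed as if $T$ were contracted. By \cite{EFI23}, the dimension two is optimal (see Remark~\ref{rem:example}).

The second theorem locates the obstruction in Problem~\ref{prob:main}~(2). We say that an exact sequence of vector bundles \emph{splits on curves in $W$} if its restriction to every closed subscheme of dimension at most one supported in $W$ splits. These subschemes need not be reduced.

\begin{thm}\label{thm:extension}
Let $X$ be a smooth projective variety, and let
\begin{equation}\label{eq:ext}
0\to\cE'\to\cE\to\cE''\to0
\end{equation}
be an exact sequence of vector bundles on $X$. Suppose that one of the following holds:
\begin{enumerate}[$(1)$]
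\item the sequence splits on curves in $\B_-(\cE')\cup\B_-(\cE'')$;
\item $\cE''$ is a line bundle, and the sequence splits on curves in $\B_-(\cE')$.
\end{enumerate}
Then $\B_-(\cE)\subset\B_-(\cE')\cup\B_-(\cE'')$, and $\cE$ is pseudo-effective $($resp.~weakly positive$)$ if $\cE'$ and $\cE''$ are.

If $(1)$ or $(2)$ holds with $\B_+$ in place of $\B_-$, then $\B_+(\cE)\subset\B_+(\cE')\cup\B_+(\cE'')$, and $\cE$ is big if $\cE'$ and $\cE''$ are.
\end{thm}

The positive result \cite[Theorem~1.2]{EFI23} is the case of (2) in which the base locus of $\cE'$ is empty (see Remark~\ref{rem:normal} for normal varieties). Theorem~\ref{thm:extension} also implies that, if $\cE'$ is weakly positive over $U$, then the weak positivity of $\cE$ over $U$ depends only on the germ of the extension along $X\setminus U$ (Corollary~\ref{cor:local}).

To our knowledge, Theorem~\ref{thm:criterion} is new even for line bundles. For these, Payne \cite{Pay06} showed that curves of negative degree do not detect base loci, and gave a substitute on toric varieties using small modifications. The closest general result is due to Lehmann \cite{Leh11}. He proved, over $\mathbb C$, that the diminished base locus of a pseudo-effective divisor $L$ is covered by curves on birational models that are negative on a \emph{movable transform} of $L$. That transform is defined by the asymptotic orders of vanishing of $L$. The inequalities in Theorem~\ref{thm:criterion} are linear in $L$ and involve no asymptotic invariants.

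For vector bundles, base loci were studied in \cite{BKKMSU15,FR23}, and \cite{FR23} contains examples where they grow in an extension. Langer \cite{Lan26} recently proved that weak positivity is preserved by tensor operations in any characteristic. He also compared weak positivity of both $\cE$ and $\cE^*$ with a condition involving Chern characters on normal surfaces.

The main step of our proof is a restriction theorem for Zariski decompositions (Theorem~\ref{thm:restriction}). As in \cite{Leh11}, it relies on the orthogonality estimate of \cite{BDPP13}. The new point is to cut out a surface by a slight ample perturbation of an approximate positive part. The Hodge index theorem then prevents the negative part from shrinking on that surface.

\section{Definitions}

In this section, we fix the terminology and state the known results that we use. A variety is integral. We denote by $\mathbb P(\cE)$ the bundle of one-dimensional quotients of $\cE$.

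\begin{defn}[\textup{cf.~\cite{BKKMSU15,FR23}}]\label{defn:loci}
Let $X$ be a projective variety and $H$ an ample Cartier divisor on $X$. Let $\cE$ be a vector bundle and $D$ a $\QQ$-Cartier $\QQ$-divisor on $X$. We denote by $\B(\cE\tw D)$ the set of points $x$ such that $\Sym^m\cE\otimes\cO_X(mD)$ is not globally generated at $x$ for any $m>0$ with $mD$ Cartier. We put
$$
\B_-(\cE\tw D):=\bigcup_{\varepsilon\in\QQ_{>0}}\B(\cE\tw{D+\varepsilon H}),
\qquad
\B_+(\cE):=\bigcap_{\varepsilon\in\QQ_{>0}}\B(\cE\tw{-\varepsilon H}).
$$
We omit $D$ when $D=0$, and write $\B(D)$ and $\B_-(D)$ when $\cE=\cO_X$.
\end{defn}

Generation at a point passes from $m$ to its multiples. Hence $\B(\cE\tw D)$ is closed, and is computed by every sufficiently divisible $m$. Adding an ample $\QQ$-divisor to $D$ does not enlarge it. It follows that $\B_\pm$ do not depend on $H$, and that
\begin{equation}\label{eq:plus}
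\B_+(\cE)=\B_-(\cE\tw{-\varepsilon H})\qquad\text{for }0<\varepsilon\ll1.
\end{equation}
These loci do not grow when we pass to a quotient bundle. For a morphism $g$ of projective varieties, pulling back sections gives
\begin{equation}\label{eq:pull}
\B_-(g^*\cE\tw{g^*D})\subset g^{-1}\big(\B_-(\cE\tw D)\big).
\end{equation}

\begin{defn}\label{defn:positivity}
We say that $\cE$ is \emph{weakly positive over} an open subset $U$ if $\B_-(\cE)\cap U=\emptyset$, and \emph{weakly positive} if this holds for some $U\ne\emptyset$. We say that $\cE$ is \emph{pseudo-effective} if $\B(\cE\tw{\varepsilon H})\ne X$ for all $\varepsilon\in\QQ_{>0}$, and \emph{big} if $\B_+(\cE)\ne X$. We say that $\cE$ is \emph{almost nef} if it is nef on every curve not contained in some fixed countable union of proper closed subsets.
\end{defn}

These are reformulations of the definitions in \cite[\S2]{EFI23}. They are stronger than the corresponding conditions on $\cO_{\mathbb P(\cE)}(1)$.

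\begin{lem}[\textup{cf.~\cite[Proposition~3.1]{BKKMSU15}}]\label{lem:proj}
Let $\pi:\mathbb P(\cE)\to X$ be the projection and $\xi$ a tautological divisor. If $x\in\B_-(\cE\tw D)$, then $\pi^{-1}(x)$ meets $\B_-(\xi+\pi^*D)$.
\end{lem}

\begin{proof}
Suppose that these two sets are disjoint. We may assume that $H$ is very ample. Take $c\in\mathbb Z_{>0}$ such that $\xi+\pi^*(D+cH)$ is ample. For rational $0<\varepsilon<c$, the divisor $M:=\xi+\pi^*(D+\varepsilon H)$ is the sum of a positive multiple of $\xi+\pi^*D$ and an ample divisor. Hence $|mM|$ has no base point on $\pi^{-1}(x)$ for a sufficiently divisible $m$.

Let $\Lambda\subset\Sym^m(\cE\otimes k(x))$ be the space of forms obtained by restricting the sections of $mM$ to $\pi^{-1}(x)$. These forms have no common zero. Thus the ideal that they generate contains all forms of degree at least $d$, for some multiple $d$ of $m$. Then
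$$
\Sym^{d+jm}(\cE\otimes k(x))=\Lambda^j\cdot\Sym^d(\cE\otimes k(x))
\qquad\text{for all }j\ge0.
$$
Choose $b$ such that $\Sym^d\cE\otimes\cO_X(dD+bH)$ is globally generated. Then
$$
\Sym^{d+jm}\cE\otimes\cO_X\big((d+jm)D+(b+jm\varepsilon)H\big)
$$
is globally generated at $x$. Taking $j\gg0$, we get $x\notin\B(\cE\tw{D+2\varepsilon H})$. Since $\varepsilon$ is arbitrarily small, $x\notin\B_-(\cE\tw D)$.
\end{proof}

Next, let $S$ be a smooth projective surface, and let $\Gamma$ and $T$ be as in the introduction. The divisor $\Gamma_T$ is effective \cite{Mum61}. Since it is orthogonal to the components of $T$, we have
\begin{equation}\label{eq:eff}
\Delta\cdot\Gamma_T\ge0
\qquad\text{if $\Delta$ is effective and }\Gamma\not\subset\Supp\Delta.
\end{equation}
A pseudo-effective $\QQ$-divisor $M$ on $S$ has a \emph{Zariski decomposition} $M=P+N$ (see \cite[Chapter~14]{Bad01}). Here, $P$ is nef, the \emph{negative part} $N$ is effective with negative definite support, and $P$ is orthogonal to every component of $N$. If $\Gamma$ is a component of $N$ and $T$ is the union of the other components, then
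\begin{equation}\label{eq:neg}
M\cdot\Gamma_T=\ord_\Gamma(N)\,\Gamma_T^2<0.
\end{equation}
From \eqref{eq:eff}, \eqref{eq:neg}, and the nefness of $P$, we see that $\B_-(M)=\Supp N$. If $M$ is not pseudo-effective, then $\B_-(M)=S$.

\begin{defn}
For a big $\QQ$-divisor $L$ and a prime divisor $Z$ on a smooth projective variety, we put
$$
\sigma_Z(L):=\inf\{\ord_Z\Delta\mid 0\le\Delta\sim_\QQ L\}.
$$
\end{defn}

We use the following three results, which hold in any characteristic.

\begin{thm}\label{thm:known}
Let $L$ be a big $\QQ$-divisor on a smooth projective variety $Y$ of dimension $n\ge2$.
\begin{enumerate}[$(1)$]
\item \textup{(\cite[Proposition~2.8]{ELMNP06}, \cite[Theorem~C]{Mus13})} Let $\beta$ be the blow-up of a point $y\in\B_-(L)$, with exceptional divisor $Z$. Then $\sigma_Z(\beta^*L)>0$.
\item \textup{(Fujita approximation, \cite[\S11.4]{Laz04}, \cite{Tak07})} For sufficiently divisible $m$, let $mP_m$ be the moving part of $|mL|$ on the normalized blow-up of its base ideal. Then $\sup_mP_m^n=\vol(L)$.
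\item \textup{(Siu's inequality, \cite[Theorem~2.2.15 and Example~2.2.33]{Laz04})} For nef $\QQ$-Cartier divisors $F$ and $G$ on any projective variety of dimension $n$, we have $\vol(F-G)\ge F^n-nF^{n-1}\cdot G$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{thm:criterion}}

We begin with the restriction theorem.

\begin{thm}\label{thm:restriction}
Let $Y$ be a smooth projective variety of dimension $n\ge2$. Let $L$ be a big $\QQ$-divisor and $Z$ a prime divisor on $Y$. Suppose that $0\le b<\sigma_Z(L)$. Then there are a birational morphism $\mu:Y'\to Y$ from a normal projective variety and a very ample linear system on $Y'$ with the following property.

Let $S_0$ be the intersection of $n-2$ general members of the system, let $S\to S_0$ be a resolution, and let $g:S\to Y$ be the induced morphism. Let $Z'\subset Y'$ be the strict transform of $Z$, and let $\Gamma\subset S$ be the strict transform of the irreducible curve $Z'\cap S_0$. Then $g^*L$ is pseudo-effective, and the coefficient of $\Gamma$ in its negative part is greater than $b$.
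\end{thm}

\begin{proof}
Take an ample divisor $H$ such that $H-L$ is ample. Write $L\sim_\QQ\gamma H+\Delta_0$ with $\gamma\in\QQ_{>0}$ and $\Delta_0\ge0$. For $\eta\in\QQ_{>0}$, we have
$$
(1+\eta/\gamma)\,\sigma_Z(L)\le\sigma_Z(L+\eta H)+(\eta/\gamma)\ord_Z\Delta_0.
$$
Hence we can fix a small $\eta$ such that, for $L':=L+\eta H$, the divisor $H-L'$ is ample and $a:=\sigma_Z(L')>b$.

We now fix some constants. Put $v:=\vol(L')/2$ and $h_1:=2^{n-2}H^n$. Choose a rational number $0<t\le1$ such that $c:=(n-2)t$ satisfies
\begin{equation}\label{eq:c}
c\le\eta/4\qquad\text{and}\qquad ch_1\le v/2.
\end{equation}
Put $h_0:=(a-b)\,t^{n-2}H^{n-1}\cdot Z>0$, and choose $e>0$ with
\begin{equation}\label{eq:e}
e\le v/2\qquad\text{and}\qquad 4e<\eta h_0.
\end{equation}

For sufficiently divisible $m$, let $\mu:Y'\to Y$ be the normalized blow-up of the base ideal of $|mL'|$. We omit pullbacks from the notation, and write
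$$
L'\sim_\QQ P+N,
$$
where $mP$ is the moving part and $mN$ is the fixed part. Then $\ord_{Z'}N\ge a$. The divisor $A:=P+tH$ is ample, because $\mu$ and $|mP|$ together define a finite morphism. Note that $H-P\sim_\QQ(H-L')+N$ is pseudo-effective and that $H-N\sim_\QQ(H-L')+P$ is nef. In particular,
\begin{equation}\label{eq:bound}
P^i\cdot H^{n-i}\le H^n\qquad\text{for }0\le i\le n.
\end{equation}

The first claim is the orthogonality estimate \cite[Theorem~4.1]{BDPP13}. We include its proof to cover all characteristics.

\begin{cl}\label{cl:orth}
We can choose $m$ so that $P^n\ge v$ and $P^{n-1}\cdot N\le e$.
\end{cl}

\begin{proof}[Proof of Claim~\ref{cl:orth}]
For rational $0<s\le1$, apply Theorem~\ref{thm:known}~(3) to $P+sN=(P+sH)-s(H-N)$. By \eqref{eq:bound}, we obtain
$$
\vol(L')\ge\vol(P+sN)\ge P^n+ns\,P^{n-1}\cdot N-Cs^2,
$$
where $C$ depends only on $n$ and $H^n$. Thus
$$
nP^{n-1}\cdot N\le s^{-1}\big(\vol(L')-P^n\big)+Cs.
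$$
We first take $s$ small, and then choose $m$ by Theorem~\ref{thm:known}~(2).
\end{proof}

Fix such an $m$, and write $N=\sum_i n_iN_i$ with distinct prime divisors $N_i$. One of them is $Z'$. Take $\ell$ such that $\ell A$ is very ample, and let $S_0$ be the intersection of $n-2$ general members of $|\ell A|$. By Bertini's theorems, $S_0$ is an integral surface, and the $N_i\cap S_0$ are distinct irreducible curves. At their generic points, $Y'$, $N_i$, and $S_0$ are smooth and the intersection is transversal. Moreover, $S_0$ is not contained in the pullback of $\Delta_0$, so $g^*L$ is pseudo-effective.

Let $\Gamma_i\subset S$ be the strict transform of $N_i\cap S_0$. Then $N|_S$ is the sum of $\sum_i n_i\Gamma_i$ and an effective divisor contracted by $S\to S_0$. For $\QQ$-divisors $F$ and $G$ on $S$, we put $(F,G):=\ell^{2-n}F\cdot G$. If $F$ is pulled back from $Y'$, then $(F,\Gamma_i)=F\cdot A^{n-2}\cdot N_i$.

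\begin{cl}\label{cl:main}
If $R$ is a $\QQ$-divisor on $S$ with $0\le R\le N|_S$, then
$$
(P,R)\le e+c\,(H,R).
$$
\end{cl}

\begin{proof}[Proof of Claim~\ref{cl:main}]
Since $P$ and $A-P=tH$ are nef, we have
\begin{align*}
(P,\Gamma_i)-P^{n-1}\cdot N_i
&=t\sum_{j=0}^{n-3}H\cdot P^{j+1}\cdot A^{n-3-j}\cdot N_i\\
&\le(n-2)t\,H\cdot A^{n-2}\cdot N_i=c\,(H,\Gamma_i).
\end{align*}
Both $P$ and $H$ have degree zero on the curves contracted by $S\to S_0$. As $P^{n-1}\cdot N_i\ge0$ for each $i$, we get
$$
(P,R)-c\,(H,R)\le\sum_i\ord_{\Gamma_i}(R)\,P^{n-1}\cdot N_i\le P^{n-1}\cdot N\le e.
$$
\end{proof}

Let $g^*L=P_S+N_S$ be the Zariski decomposition, and suppose that $\ord_\Gamma N_S\le b$. Write
$$
N|_S-N_S=R-R',
$$
where $R$ and $R'$ are effective and have no common component. Then $(a-b)\Gamma\le R\le N|_S$. Put $h:=(H,R)$. We have
$$
h\ge(a-b)\,H\cdot A^{n-2}\cdot Z'\ge h_0.
$$
By the nefness of $H-N$ and \eqref{eq:bound}, we also have
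$$
h\le(H,N)\le H^2\cdot A^{n-2}\le h_1.
$$
Therefore Claim~\ref{cl:main}, \eqref{eq:c}, and \eqref{eq:e} give $0\le(P,R)\le e+ch\le v$. Since $(P,P)\ge P^n\ge v$, the Hodge index theorem yields
$$
(R,R)\le\frac{(P,R)^2}{(P,P)}\le(P,R).
$$
Finally, the divisor $P_S\equiv P-\eta H+R-R'$ is nef, and $(R',R)\ge0$. Hence
\begin{align*}
0\le(P_S,R)&\le(P,R)-\eta h+(R,R)\\
&\le2(e+ch)-\eta h\le2e-\tfrac12\eta h_0.
\end{align*}
The right-hand side is negative by \eqref{eq:e}, which is a contradiction.
\end{proof}

The next lemma removes the assumption of bigness and passes to vector bundles.

\begin{lem}\label{lem:surface}
Let $\cE$ be a vector bundle and $D$ a $\QQ$-divisor on a smooth projective variety $X$. Let $x\in\B_-(\cE\tw D)$. Then there are a morphism $g:S\to X$ from a smooth projective surface, a quotient $g^*\cE\twoheadrightarrow\cO_S(Q)$, and an irreducible curve $\Gamma_0\subset S$ such that
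$$
g(\Gamma_0)=\{x\}\qquad\text{and}\qquad\Gamma_0\subset\B_-(Q+g^*D).
$$
\end{lem}

\begin{proof}
Note that $\dim X\ge1$, since the base locus is not empty. Put $Y:=\mathbb P(\cE)$, and let $L$ be a Cartier divisor that is a positive multiple of $\xi+\pi^*D$. By Lemma~\ref{lem:proj}, there is a point $y\in\B_-(L)$ over $x$.

Take an ample divisor $A$ on $Y$, and consider
$$
p:Y_1:=\mathbb P(\cO_Y(L)\oplus\cO_Y(A))\to Y
$$
with tautological divisor $\zeta$. Let $Y_0$ and $Y_\infty$ be the disjoint sections given by the quotients $\cO_Y(L)$ and $\cO_Y(A)$, respectively. Then
$$
\zeta\sim Y_0+p^*A\sim Y_\infty+p^*L.
$$
For $j\gg0$, the divisor $\zeta+jp^*A$ is ample. Since $(1+j)\zeta\sim(\zeta+jp^*A)+jY_0$, we see that $\zeta$ is big. Let $y_1\in Y_0$ be the point over $y$. As $\zeta|_{Y_0}\sim L$, we have $y_1\in\B_-(\zeta)$ by \eqref{eq:pull}.

By Theorem~\ref{thm:known}~(1), we can apply Theorem~\ref{thm:restriction} with $b=0$ to the exceptional divisor of the blow-up of $y_1$. We obtain a morphism $g_1:S\to Y_1$ and an irreducible curve $\Gamma_0\subset\B_-(g_1^*\zeta)$ with $g_1(\Gamma_0)=\{y_1\}$. Since $y_1\notin Y_\infty$, the pullback $g_1^*Y_\infty$ is an effective divisor disjoint from $\Gamma_0$. From
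$$
\B_-(g_1^*\zeta)\subset\B_-(g_1^*p^*L)\cup\Supp g_1^*Y_\infty,
$$
we get $\Gamma_0\subset\B_-(g_1^*p^*L)$. We put $g:=\pi\circ p\circ g_1$ and $Q:=g_1^*p^*\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For later use, we prove the equivalence for $\cE\tw D$, where $D$ is any $\QQ$-divisor on $X$. In this version, the inequality in (3) reads
$$
M\cdot\Gamma_T\ge0,\qquad\text{where }M:=Q+g^*D.
$$

The implication $(1)\Rightarrow(2)$ is \eqref{eq:pull}.

Assume (2), and take a $W$-test. Since $\B_-(M)\subset\B_-(g^*\cE\tw{g^*D})$, some point of $\Gamma$ lies outside $\B_-(M)$. Let $A$ be an ample divisor on $S$. For every $\varepsilon\in\QQ_{>0}$, the divisor $M+\varepsilon A$ is then $\QQ$-linearly equivalent to an effective divisor whose support does not contain $\Gamma$. We obtain (3) from \eqref{eq:eff} by letting $\varepsilon\to0$.

Assume (3), and suppose that there is a point $x\in\B_-(\cE\tw D)\setminus W$. Take $g$, $Q$, and $\Gamma_0$ as in Lemma~\ref{lem:surface}. We consider two cases.

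\medskip
\noindent\underline{Case where $M$ is not pseudo-effective}.
There is an irreducible very ample curve $\Gamma\subset S$ with $M\cdot\Gamma<0$. It meets $\Gamma_0$, so $x\in g(\Gamma)$. Thus $(g,Q,\Gamma,\emptyset)$ is a $W$-test that violates (3).

\medskip
\noindent\underline{Case where $M$ is pseudo-effective}.
The curve $\Gamma_0$ is a component of the negative part $N$ of $M$. Let $T$ be the union of the components of $N$ that $g$ maps into $W$. Let $\Gamma_0,\dots,\Gamma_r$ be the other components, and let $n_0,\dots,n_r>0$ be their coefficients in $N$. The divisor $\widetilde N:=\sum_jn_j(\Gamma_j)_T$ is non-zero and supported on $\Supp N$, and $N-\widetilde N$ is supported on $T$. Hence
$$
\sum_jn_j\,M\cdot(\Gamma_j)_T=N\cdot\widetilde N=\widetilde N^2<0.
$$
So one of the $W$-tests $(g,Q,\Gamma_j,T)$ violates (3).

\medskip
This proves the equivalence. For the last assertion, put $W:=\bigcup_V\B_-(\cE|_V)$. Then $W\subset\B_-(\cE)$ by \eqref{eq:pull}. Every morphism $g:S\to X$ factors through some $V$, so (2) holds for this $W$, again by \eqref{eq:pull}. Hence $\B_-(\cE)\subset W$.
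\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
Part (1) is the case $W=X\setminus U$. For (2), note that $\B_-(\cE)$ is the union of the countably many closed sets $\B(\cE\tw{\varepsilon H})$, and that $X$ is not a countable union of proper closed subsets. Part (3) follows from \eqref{eq:plus} and the version of the theorem with $D=-\varepsilon H$.
\end{proof}

\begin{rem}\label{rem:example}
Let us see how the criterion detects the almost nef bundle of \cite[\S4]{EFI23}. Let $X$ be the Hirzebruch surface with a section $C$ such that $C^2=-2$. Let $F$ be any fiber, and let $C_\infty\sim C+2F$ be a section disjoint from $C$. The bundle is the non-split extension
$$
0\to\cO_X(C)\to\cE\to\cO_X\to0.
$$
It is a pushout of the pullback of the Euler sequence on $\mathbb P^1$. In other words, it is the cokernel of the map
$$
\cO_X(-2F)\to\cO_X(C)\oplus\cO_X(-F)\oplus\cO_X(-F)
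$$
given by equations of $C_\infty$, of $F$, and of another fiber. Dropping the last summand gives a surjection from $\cE$ onto $\mathcal I_z\otimes\cO_X(C+F)$, where $z=C_\infty\cap F$.

Let $g:S\to X$ be the blow-up of $z$, and let $\Gamma$ be the strict transform of $F$. We get a quotient of $g^*\cE$ with $Q=C+\Gamma$. Since $\Gamma^2=-1$ and $\Gamma_C=\Gamma+\frac12C$, we have
$$
Q\cdot\Gamma=0\qquad\text{but}\qquad Q\cdot\Gamma_C=-\tfrac12.
$$
Taking $W=X\setminus\{x\}$, we see that every $x\in F\setminus C$ lies in $\B_-(\cE)$. As $F$ is arbitrary, $\B_-(\cE)\supset X\setminus C$.
\end{rem}

In Theorem~\ref{thm:criterion}~(2), the set $W$ is the same for all surfaces. Our argument does not decide the following variant, in which it may depend on the surface.

\begin{ques}
Suppose that $k$ is uncountable, that $\dim X\ge3$, and that $\cE|_V$ is pseudo-effective for every surface $V$ through a very general point of $X$. Is $\cE$ pseudo-effective?
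\end{ques}

\section{Proof of Theorem~\ref{thm:extension}}

The inequality \eqref{eq:eff} does not require a section on the whole surface. A section on $\Gamma$ that extends formally along $T$ is enough.

\begin{lem}\label{lem:formal}
Let $S$ be a smooth projective surface, $T$ a negative definite curve, and $\Gamma\not\subset T$ an irreducible curve. Let $\widehat S$ be the formal completion of $S$ along $T$, and let $M$ be a Cartier divisor on $S$. Suppose that there are sections
$$
0\ne s\in H^0(\Gamma,\cO_\Gamma(M))
\qquad\text{and}\qquad
\widehat s\in H^0(\widehat S,\cO_{\widehat S}(M))
$$
that agree on the completion of $\Gamma$ at each point of $\Gamma\cap T$. Then $M\cdot\Gamma_T\ge0$.
\end{lem}

\begin{proof}
The connected components of $T$ that are disjoint from $\Gamma$ do not appear in $\Gamma_T$, so we discard them. For an irreducible component $T_i$, let $b_i$ be the supremum of the integers $b\ge0$ such that $\widehat s$ vanishes on the subscheme $bT_i$.

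This subscheme is irreducible and has no embedded point, so the vanishing can be checked in its complete local ring at any one point. Hence, for each $z\in T_i$, we have $b_i=\infty$ if and only if the germ of $\widehat s$ in the complete local ring of $S$ at $z$ is zero. The germs at the points of $\Gamma\cap T$ are non-zero, since $s\ne0$. By connectedness, all the $b_i$ are finite.

Put $B:=\sum_ib_iT_i$. Then $\widehat s$ vanishes on $B$ but not on $B+T_i$. So it induces a non-zero section of $\cO_{T_i}(M-B)$, and $(M-B)\cdot T_i\ge0$. The section $s$ vanishes on the scheme $\Gamma\cap B$, so $(M-B)\cdot\Gamma\ge0$. Since $\Gamma_T$ is effective and $B\cdot\Gamma_T=0$, we conclude that
$$
M\cdot\Gamma_T=(M-B)\cdot\Gamma_T\ge0.
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $H$ be an ample divisor and $D$ a $\QQ$-divisor on $X$. Put
$$
W':=\B_-(\cE'\tw D)\qquad\text{and}\qquad W:=W'\cup\B_-(\cE''\tw D).
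$$
We show that $\B_-(\cE\tw D)\subset W$ if \eqref{eq:ext} splits on curves in $W$, or if $\cE''$ is a line bundle and \eqref{eq:ext} splits on curves in $W'$.

We start with a remark on splittings. Let $g:S\to X$ be a morphism from a smooth projective surface and $T\subset S$ a curve. Suppose that \eqref{eq:ext} splits on curves in $g(T)$. The scheme-theoretic image of $jT$ has dimension at most one, so the pullback of \eqref{eq:ext} splits on $jT$ for every $j>0$. The splittings on $jT$ form a non-empty finite-dimensional affine space. By the Mittag-Leffler property, the inverse limit of these spaces is non-empty. Thus there is a splitting
$$
\theta:g^*\cE''|_{\widehat S}\to g^*\cE|_{\widehat S}
$$
on the formal completion $\widehat S$ along $T$.

\medskip
\noindent\underline{Case where \eqref{eq:ext} splits on curves in $W$}.
Let $(g,Q,\Gamma,T)$ be a $W$-test for $\cE$, with quotient map $q:g^*\cE\to\cO_S(Q)$. Fix $\varepsilon\in\QQ_{>0}$. For sufficiently divisible $m$, both
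$$
\Sym^m\cE'\otimes\cO_X(m(D+\varepsilon H))
\quad\text{and}\quad
\Sym^m\cE''\otimes\cO_X(m(D+\varepsilon H))
$$
are globally generated at a point of $g(\Gamma)\setminus W$, and hence at the generic point of $g(\Gamma)$. Put $M_\varepsilon:=m(Q+g^*(D+\varepsilon H))$.

Suppose first that $q$ is non-zero on $g^*\cE'|_\Gamma$. Then some section of the first bundle gives a global section of $\cO_S(M_\varepsilon)$ that does not vanish identically on $\Gamma$. Hence $M_\varepsilon\cdot\Gamma_T\ge0$ by \eqref{eq:eff}.

Otherwise, $q|_\Gamma$ factors through a surjection $q'':g^*\cE''|_\Gamma\to\cO_\Gamma(Q)$. Take a global section $u$ of the second bundle such that $s:=(\Sym^mq'')(g^*u)$ is non-zero. Put $\widehat s:=(\Sym^m(q\circ\theta))(g^*u)$. Since $\theta$ is a splitting, $q\circ\theta$ and $q''$ agree on the completion of $\Gamma$ at each point of $\Gamma\cap T$. So $s$ and $\widehat s$ agree there, and $M_\varepsilon\cdot\Gamma_T\ge0$ by Lemma~\ref{lem:formal}.

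Letting $\varepsilon\to0$, we get $(Q+g^*D)\cdot\Gamma_T\ge0$. The version of Theorem~\ref{thm:criterion} for $\cE\tw D$ now gives $\B_-(\cE\tw D)\subset W$.

\medskip
\noindent\underline{Case where $\cE''=\cO_X(L)$ and \eqref{eq:ext} splits on curves in $W'$}.
Suppose that $x\in\B_-(\cE\tw D)\setminus W$. Take $g$, $q:g^*\cE\to\cO_S(Q)$, and $\Gamma_0$ as in Lemma~\ref{lem:surface}. Put
$$
M:=Q+g^*D\qquad\text{and}\qquad M':=g^*(L+D).
$$
By \eqref{eq:pull}, $\Gamma_0$ is disjoint from $\B_-(M')$. Thus $M'$ is pseudo-effective, and $\Gamma_0$ is not a component of its negative part $N'$.

The map $q$ is non-zero on $g^*\cE'$, since otherwise $M\sim_\QQ M'$. As $x\in g(S)\setminus W'$, the sections of $\Sym^m\cE'\otimes\cO_X(m(D+\varepsilon H))$ show that $M+\varepsilon g^*H$ is $\QQ$-linearly equivalent to an effective divisor for all $\varepsilon\in\QQ_{>0}$. So $M$ is pseudo-effective, and $\Gamma_0$ is a component of its negative part $N$. Let $T$ be the union of the components of $N$ that $g$ maps into $W'$. Note that $\Gamma_0\not\subset T$.

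\begin{cl}\label{cl:compare}
For every component $\Gamma\not\subset T$ of $N$, we have $(M-M')\cdot\Gamma_T\ge0$.
\end{cl}

\begin{proof}[Proof of Claim~\ref{cl:compare}]
Suppose that $q$ is non-zero on $g^*\cE'|_\Gamma$. Since $g(\Gamma)\not\subset W'$, the effective divisors above can then be chosen so that their supports do not contain $\Gamma$. For small $\varepsilon$, this contradicts \eqref{eq:eff} and \eqref{eq:neg}.

Hence $q|_\Gamma$ factors through an isomorphism $\cO_\Gamma(g^*L)\to\cO_\Gamma(Q)$. We regard it as a non-zero section of $\cO_\Gamma(Q-g^*L)$. It agrees with the formal section $q\circ\theta$, so the claim follows from Lemma~\ref{lem:formal}.
\end{proof}

Write $N-N'=R-R'+R''$, where $R''$ is supported on $T$, and where $R$ and $R'$ are effective and share no component with each other or with $T$. Then $\Gamma_0\subset\Supp R\subset\Supp N$. The divisor $R_T:=\sum_\Gamma\ord_\Gamma(R)\,\Gamma_T$ is effective, non-zero, and supported on $\Supp N$. It is orthogonal to $M-N$, and $M'-N'$ is nef. Therefore, by Claim~\ref{cl:compare},
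$$
0\le(M-M')\cdot R_T\le(N-N')\cdot R_T=R_T^2-R'\cdot R_T<0.
$$
This is a contradiction.

\medskip
We now deduce the assertions of the theorem. Taking $D=0$ gives the inclusion for $\B_-$ and the assertion on weak positivity. Next, take $D=\varepsilon H$. The loci $W'$ and $W$ only become smaller, so the hypothesis on splitting still holds. We get
$$
\B(\cE\tw{2\varepsilon H})\subset\B_-(\cE\tw{\varepsilon H})\subset\B(\cE'\tw{\varepsilon H})\cup\B(\cE''\tw{\varepsilon H}),
$$
which proves the assertion on pseudo-effectivity. Finally, taking $D=-\varepsilon H$ with $0<\varepsilon\ll1$ and using \eqref{eq:plus}, we obtain the assertions on $\B_+$ and bigness.
\end{proof}

\begin{cor}\label{cor:local}
Let $X$ be a smooth projective variety, and let $\cE_1$ and $\cE_2$ be two extensions of $\cE''$ by $\cE'$. Suppose that $\cE'$ is weakly positive over an open subset $U$, and that the two extension classes agree on every closed subscheme of dimension at most one supported in $X\setminus U$. Then $\cE_1$ is weakly positive over $U$ if and only if $\cE_2$ is.
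\end{cor}

\begin{proof}
Suppose that $\cE_1$ is weakly positive over $U$. Let $\kappa_1$ and $\kappa_2$ be the extension classes. The bundle $\cE_2\times_{\cE''}\cE_1$ is an extension of $\cE_1$ by $\cE'$. Its class is the pullback of $\kappa_2-\kappa_1$, because the pullback of $\kappa_1$ to $\cE_1$ is zero. Hence it splits on curves in $X\setminus U$. By Theorem~\ref{thm:extension}, it is weakly positive over $U$, and so is its quotient $\cE_2$. The converse is symmetric.
\end{proof}

\begin{rem}
The hypothesis of Theorem~\ref{thm:extension} can hold for all extensions at once. Suppose that $\B_-(\cE')\cup\B_-(\cE'')$ is a smooth rational curve $C$ with nef conormal bundle, and that every summand of $\mathcal Hom(\cE'',\cE')|_C$ has degree at least $-1$. Then $H^1$ of $\mathcal Hom(\cE'',\cE')$ vanishes on every infinitesimal neighborhood of $C$. Thus every extension of $\cE''$ by $\cE'$ is weakly positive over $X\setminus C$. The bound is sharp, since the degree is $-2$ in Remark~\ref{rem:example}.
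\end{rem}

\begin{rem}\label{rem:normal}
Corollary~\ref{cor:criterion}~(2) and the assertions of Theorem~\ref{thm:extension} on pseudo-effectivity and bigness remain true when $X$ is only normal. Indeed, the implications $(1)\Rightarrow(2)\Rightarrow(3)$ of Theorem~\ref{thm:criterion} do not use the smoothness of $X$. For the rest, take an alteration $\rho:X'\to X$ with $X'$ smooth and projective \cite{deJ96}. The numerical condition and the hypotheses on splitting pass to $X'$, with $W$ replaced by $\rho^{-1}(W)$. We then use the fact that a vector bundle on $X$ is pseudo-effective if its pullback by $\rho$ is \cite[Lemma~2.4~(2)]{EG19}. For bigness, we run the proof above with $D=-\varepsilon\rho^*H$ and apply this fact to $\Sym^m\cE\otimes\cO_X(-H)$ for sufficiently divisible $m$.
\end{rem}

\end{document}
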